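\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N_+}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks

\begin{document}

\title{A Short Existence Proof for an Elliptic PDE\\ with Two Sobolev-Hardy Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Lin that
\[
\Delta u+\lambda\frac{u^{2^*(s_1)-1}}{|x|^{s_1}}+\frac{u^{2^*(s_2)-1}}{|x|^{s_2}}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
has a positive least-energy solution whenever $N\ge3$, $\lambda\in\R$, $0<s_2<s_1<2$, and the boundary of the bounded smooth domain $\Omega\subset\R^N$ has negative mean curvature at $0\in\partial\Omega$. The main point is that every positive finite-energy solution in the half-space has energy strictly above the mountain-pass level of $\Omega$. No minimality, symmetry or pointwise decay of that solution is needed. The existence of a least-energy solution in $\rn$ is obtained along the way.
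\end{abstract}

\section{Introduction}

For $N\ge3$ and $0\le s\le2$, put $2^*(s)=\frac{2(N-s)}{N-2}$. The Sobolev-Hardy inequality
\begin{equation}\label{HS}
\Big(\int_{\R^N}\frac{|u|^{2^*(s)}}{|x|^s}\,dx\Big)^{2/2^*(s)}\le C\|u\|^2,
\qquad \|u\|^2:=\int_{\R^N}|\nabla u|^2dx,
\end{equation}
holds on $D^{1,2}(\R^N)$. Both sides are invariant under the dilations $u\mapsto r^{\frac{N-2}{2}}u(r\,\cdot)$, so the associated embedding is not compact. We are concerned with an equation containing two terms of this critical growth:
\begin{equation}\label{eq}
\begin{cases}
\Delta u+\lambda\dfrac{u^{2^*(s_1)-1}}{|x|^{s_1}}+\dfrac{u^{2^*(s_2)-1}}{|x|^{s_2}}=0&\text{in }G,\\[2mm]
u>0\ \text{ in }G,\qquad u=0\ \text{ on }\partial G.
\end{cases}
\end{equation}
Here $G$ is either the half-space $\rn=\{x_N>0\}$ or a bounded smooth domain $\Omega$ with $0\in\partial\Omega$. We write $x=(x',x_N)$ and choose the axes so that, near the origin, $\Omega=\{x_N>\varphi(x')\}$ with
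\begin{equation}\label{graph}
\varphi(x')=Q(x')+O(|x'|^3),\qquad Q(x')=\sum_{i=1}^{N-1}\alpha_ix_i^2 .
\end{equation}
The mean curvature of $\partial\Omega$ at $0$ is then $H(0)=\frac2{N-1}\sum_i\alpha_i$.

Equation \eqref{eq} grew out of the search for extremals of the Caffarelli-Kohn-Nirenberg inequalities \cite{CKN} when the singular point lies on the boundary. Following work of Ghoussoub and Kang \cite{GK}, Ghoussoub and Robert \cite{GR,GR2} obtained the basic result for a single critical term.

\begin{athm}\label{thmA}
If $N\ge3$, $0<s<2$ and $H(0)<0$, then the best constant in \eqref{HS} for functions in $H^1_0(\Omega)$ is attained.
\end{athm}

With two terms, the case $s_1=2$ was treated by Chern and Lin \cite{CL}, and the case $s_2=0$, $\lambda>0$, $N\ge4$ by Hsia, Lin and Wadade \cite{HLW}. Li and Lin \cite{LL} settled the range $0<s_2<s_1<2$, to which we restrict ourselves from now on.

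Set $q_i=2^*(s_i)$, $\lambda_1=\lambda$ and $\lambda_2=1$. Note that $2<q_1<q_2<\frac{2N}{N-2}$. On $D^{1,2}(\R^N)$ we define the $C^1$ functional
\[
\Phi(u)=\frac12\|u\|^2-\sum_{i=1}^2\frac{\lambda_i}{q_i}\,b_i(u),
\qquad b_i(u)=\int_{\R^N}\frac{(u^+)^{q_i}}{|x|^{s_i}}\,dx .
\]
Let $X(G)$ be the closure of $C_0^\infty(G)$ in $D^{1,2}(\R^N)$, so that $X(\Omega)=H^1_0(\Omega)$. By a \emph{solution in $G$} we mean a nonzero critical point of $\Phi$ on $X(G)$. Solutions in $\rn$ are called \emph{entire}. Fix any $u_0\in X(G)\setminus\{0\}$ with $\Phi(u_0)\le0$, and let
\[
c_*(G)=\inf_{P\in\mathcal P}\max_{w\in P}\Phi(w),
\]
where $\mathcal P$ consists of the continuous paths from $0$ to $u_0$ in $X(G)$. As in \cite{LL}, a solution $u$ with $\Phi(u)=c_*(G)$ is called a \emph{least-energy solution}. By Lemma~\ref{ray} below, no solution has smaller energy. Our purpose is to give a simple proof of the main theorem of \cite{LL}.

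\begin{thm}[Li and Lin]\label{main}
Let $N\ge3$, $\lambda\in\R$ and $0<s_2<s_1<2$. Let $\Omega\subset\R^N$ be a bounded smooth domain with $0\in\partial\Omega$ and $H(0)<0$. Then \eqref{eq} has a least-energy solution in $\Omega$.
\end{thm}

The case $\lambda=0$ is Theorem~\ref{thmA}, which we do not use. The companion existence theorem of \cite{LL} comes out of the same lemmas, although it is not needed for Theorem~\ref{main}.

\begin{thm}[Li and Lin]\label{entire}
Let $N\ge3$, $\lambda\in\R$ and $0<s_2<s_1<2$. Then \eqref{eq} has a least-energy solution in $\rn$, and this solution belongs to $H^1_0(\rn)$.
\end{thm}

The results of \cite{LL} on the endpoint $s_2=0$ are not considered here.

The proof in \cite{LL} begins by constructing an entire solution of least energy. This takes a subcritical approximation in an auxiliary convex domain, two blow-up arguments, Liouville theorems and the method of moving spheres. Regularity at the origin and the Kelvin transform then give pointwise decay. The solution is transplanted to $\Omega$ as a test function, and a further blow-up argument concludes. Cerami, Zhong and Zou \cite{CZZ} and Zhong and Zou \cite{ZZ} treated related equations by means of splitting theorems for Palais-Smale sequences. The argument in \cite[Section 3]{ZZ} still starts from the entire solution of \cite{LL}, its pointwise decay and its axial symmetry.

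We avoid constructing or describing any particular entire solution. A rescaled Palais-Smale sequence at the level $c_*(\Omega)$ yields a solution $v$, either in $\Omega$ or in $\rn$, with $\Phi(v)\le c_*(\Omega)$. We exclude the second case by showing that $\Phi(v)>c_*(\Omega)$ for \emph{every} entire solution. Two observations make this possible with almost no information on $v$.
\begin{itemize}
\item The expansion of the energy needs only a finite first moment of the energy density of $v$. One test function and the Hardy inequality in $\rn$ provide it. This replaces regularity at the origin, the Kelvin transform and pointwise decay.
\item The first-order term of the expansion is linear in $Q$, and the cyclic permutations of $Q$ add up to a negative multiple of $|x'|^2$. One of them therefore lowers the energy. This replaces symmetry.
\end{itemize}
Apart from \eqref{HS} and the Sobolev and Rellich theorems, we quote only the mountain-pass lemma, elliptic regularity away from the origin, and the maximum principle.

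The individual devices have earlier sources. The covering argument in Lemma~\ref{alt} is that of Lions \cite{Lions}, applied to dyadic annuli (compare \cite{CW}), and the limit is identified as in \cite{CZZ,ZZ}. Lemma~\ref{moment} is a weighted estimate in the manner of Agmon \cite{Ag}. The test functions are those of \cite{CL,LL}, where the boundary integral of Lemma~\ref{sign} also appears. For the symmetric extremal of the one-term problem, He and Lv \cite[Section 4]{HL} recently used the same identity and an expansion by dominated convergence, based on pointwise decay. Averaging over rotations is also a familiar device. Our contribution is the combination, which removes the need for the theory of entire solutions.

Section 2 contains the compactness argument and the weighted estimate, and ends with the proof of Theorem~\ref{entire}. Theorem~\ref{main} is proved in Section 3.

\section{Existence and Decay of Entire Solutions}

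Write
\[
F(x,t)=\sum_{i=1}^2\frac{\lambda_i}{q_i}\frac{(t^+)^{q_i}}{|x|^{s_i}},\qquad f=\partial_tF .
\]
A solution $u$ in $G$ satisfies $-\Delta u=f(x,u)$ weakly, and testing with $u^-$ gives $u\ge0$. Away from the origin, $f$ is $C^1$ and has subcritical growth, because $q_i<\frac{2N}{N-2}$. The usual bootstrap with $L^p$ and Schauder estimates \cite{GT} therefore gives $u\in C^2(\overline G\setminus\{0\})$. Since $f(x,u)/u$ is locally bounded there, the strong maximum principle and Hopf's lemma show that $u>0$ in $G$ and that the normal derivative of $u$ does not vanish on $\partial G\setminus\{0\}$. In particular, $u$ solves \eqref{eq}.

We first record the standard behavior of $\Phi$ along rays.

\begin{lem}\label{ray}
If $u\in X(G)$ and $u^+\not\equiv0$, there is $t(u)>0$ such that $\frac{d}{dt}\Phi(tu)$ is positive for $0<t<t(u)$ and negative for $t>t(u)$. If moreover $u\ge0$, then
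\begin{equation}\label{upper}
c_*(G)\le\max_{t\ge0}\Phi(tu).
\end{equation}
In particular, every solution $u$ in $G$ has $t(u)=1$ and $\Phi(u)\ge c_*(G)$.
\end{lem}

\begin{proof}
Whatever the sign of $\lambda$, the function
\[
t^{1-q_1}\frac{d}{dt}\Phi(tu)=t^{2-q_1}\|u\|^2-\lambda b_1(u)-t^{q_2-q_1}b_2(u)
\]
decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. This proves the first assertion.

Since $u_0\ne0$ and $\Phi(u_0)\le0$, we have $u_0^+\not\equiv0$ and $t(u_0)<1$. Hence $\Phi(tu_0)\le0$ for $t\ge1$. If $u\ge0$, then $b_2$ is positive on the compact segment $[u,u_0]$. For large $T$ it follows that $\Phi\le0$ on $[Tu,Tu_0]$. The polygonal path $0\to Tu\to Tu_0\to u_0$ now gives \eqref{upper}.
\end{proof}

The next lemma is the only compactness statement we need.

\begin{lem}\label{alt}
There is a solution $v$, either in $G$ or in $\rn$, with $\Phi(v)\le c_*(G)$.
\end{lem}

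\begin{proof}
{\bf Step 1.} \emph{A Palais-Smale sequence.}
By \eqref{HS}, $\Phi(u)\ge\frac14\|u\|^2$ on a ball $\|u\|\le\rho$, and so $\|u_0\|>\rho$. We use the mountain-pass lemma in the following form \cite[Theorem 2.2]{BN}: if a $C^1$ functional on a Banach space has a positive lower bound on the sphere $\|u\|=\rho$, and is nonpositive at $0$ and at a point $u_0$ outside that sphere, then the minimax level over paths from $0$ to $u_0$ is positive and carries a Palais-Smale sequence. Thus there are $u_j\in X(G)$ with
\[
\Phi(u_j)\to c_*:=c_*(G)>0,\qquad \Phi'(u_j)\to0\ \text{ in }X(G)^* .
\]
The functional
\[
\Psi(u):=\Phi(u)-\frac1{q_1}\Phi'(u)u=\Big(\frac12-\frac1{q_1}\Big)\|u\|^2+\Big(\frac1{q_1}-\frac1{q_2}\Big)b_2(u)
\]
has positive coefficients, and $\Psi(u_j)=c_*+o(1)+o(\|u_j\|)$. Hence $u_j$ is bounded and $\Psi(u_j)\to c_*$. If both $b_1(u_j)$ and $b_2(u_j)$ tended to $0$, then $\Phi'(u_j)u_j\to0$ would give $\|u_j\|\to0$ and $c_*=0$. So, for one of the two indices $i$, the numbers $b_i(u_j)$ stay away from $0$ along a subsequence.

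\medskip
{\bf Step 2.} \emph{A nonzero weak limit.}
Let $A_k=\{2^k<|x|<2^{k+1}\}$ for $k\in\mathbb Z$. The Sobolev inequality on $A_0$ and scaling give
\[
\Big(\int_{A_k}\frac{|u|^{q_i}}{|x|^{s_i}}\,dx\Big)^{2/q_i}\le C\int_{A_k}\Big(|\nabla u|^2+\frac{u^2}{|x|^2}\Big)dx
\]
with $C$ independent of $k$. Summing over $k$ and using \eqref{HS} with $s=2$, we obtain
\[
b_i(u)\le C\|u\|^2\,\sup_k\Big(\int_{A_k}\frac{|u|^{q_i}}{|x|^{s_i}}\,dx\Big)^{1-2/q_i}.
\]
Hence there are $r_j=2^{k_j}$ such that, for $v_j(y)=r_j^{\frac{N-2}2}u_j(r_jy)$, the integrals $\int_{A_0}|v_j|^{q_i}dy$ stay away from $0$. Along a subsequence, $v_j\rightharpoonup v$ in $D^{1,2}(\R^N)$, and $v_j\to v$ in $L^{q_2}_{loc}(\R^N)$ by Rellich's theorem. Thus $v\ne0$. Since $\Psi$ is convex, continuous and invariant under dilations, $\Psi(v)\le c_*$.

\medskip
{\bf Step 3.} \emph{The equation for $v$.}
If $G=\rn$, then $r_j^{-1}G=G$, and we put $G_\infty=\rn$. If $G=\Omega$, the integers $k_j$ are bounded above, so we may assume that they are constant or tend to $-\infty$. In the first case we undo the fixed dilation, that is, we take $r_j=1$, and we put $G_\infty=\Omega$. In the second case we put $G_\infty=\rn$. By \eqref{graph}, a compact subset of $\{y_N<0\}$ is then disjoint from $r_j^{-1}\Omega$ for large $j$. So $v$ vanishes on $\{y_N<0\}$, and hence $v\in X(\rn)$.

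In every case $v\in X(G_\infty)$, and each $\psi\in C_0^\infty(G_\infty)$ is supported in $r_j^{-1}G$ for large $j$. By dilation invariance, $\Phi'(v_j)\psi\to0$. The support of $\psi$ avoids the origin, so the convergence in Step 2 gives $\Phi'(v)\psi=0$. Therefore $v$ is a solution in $G_\infty$, and $\Phi(v)=\Psi(v)\le c_*$.
\end{proof}

For an entire solution $v$, define the energy density
\[
E(y)=|\nabla v|^2+\frac{v^2}{|y|^2}+\frac{v^{q_1}}{|y|^{s_1}}+\frac{v^{q_2}}{|y|^{s_2}} .
\]

\begin{lem}\label{moment}
Every entire solution satisfies $\int_{\rn}(1+|y|)^2E\,dy<\infty$.
\end{lem}

\begin{proof}
We use the well-known Hardy inequality of the half-space (see, e.g., \cite{FM}):
\begin{equation}\label{hardy}
\frac{N^2}{4}\int_{\rn}\frac{u^2}{|y|^2}\,dy\le\|u\|^2,\qquad u\in X(\rn).
\end{equation}
Indeed, the field $Y=\frac{e_N}{y_N}-\frac N2\frac{y}{|y|^2}$ satisfies $\dv Y+|Y|^2=-\frac{N^2}{4|y|^2}$, and for $u\in C_0^\infty(\rn)$ one has $0\le\int|\nabla u-uY|^2=\|u\|^2+\int(\dv Y+|Y|^2)u^2$.

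For $R>1$ let $\omega=\min\{1+|y|,R\}$. Then $\omega\ge1$ and $|\nabla\omega|\le\omega/|y|$. Testing the equation with $\omega^2v\in X(\rn)$ gives
\begin{equation}\label{agmon}
\|\omega v\|^2=\int_{\rn}v^2|\nabla\omega|^2dy+\int_{\rn}\omega^2vf(y,v)\,dy .
\end{equation}
By \eqref{hardy}, the first integral is at most $\frac4{N^2}\|\omega v\|^2\le\frac49\|\omega v\|^2$. By H\"older's inequality and \eqref{HS},
\[
\int_{|y|>\rho}\frac{\omega^2v^{q_i}}{|y|^{s_i}}\,dy\le C\Big(\int_{|y|>\rho}\frac{v^{q_i}}{|y|^{s_i}}\,dy\Big)^{1-2/q_i}\|\omega v\|^2 .
\]
We can thus fix $\rho$, independently of $R$, so that $\{|y|>\rho\}$ contributes at most $\frac13\|\omega v\|^2$ to the second integral in \eqref{agmon}. The region $\{|y|\le\rho\}$ contributes at most $C(1+\rho)^2$. Since $\frac49+\frac13<1$, the norm $\|\omega v\|$ is bounded independently of $R$.

Finally, $\omega|\nabla v|\le|\nabla(\omega v)|+\omega v/|y|$ and $\omega^2\le\omega^{q_i}$. So \eqref{HS} bounds $\int\omega^2E\,dy$ independently of $R$, and we let $R\to\infty$.
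\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{entire}]
Lemma~\ref{alt} with $G=\rn$ gives an entire solution $v$ with $\Phi(v)\le c_*(\rn)$, and equality holds by Lemma~\ref{ray}. Lemma~\ref{moment} shows that $v\in L^2$, so $v\in H^1_0(\rn)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $v$ be any entire solution, and write $\nabla'=(\partial_1,\dots,\partial_{N-1})$. For a quadratic form $S$ on $\R^{N-1}$, define
\begin{equation}\label{L}
L(S)=\int_{\rn}\Big(-\partial_Nv\,\nabla'S(y')\cdot\nabla'v+S(y')\sum_{i=1}^2\frac{\lambda_is_i}{q_i}\,\frac{y_Nv^{q_i}}{|y|^{s_i+2}}\Big)dy .
\end{equation}
The integrand is bounded by $C|y|E$, which is integrable by Lemma~\ref{moment}. Clearly $L$ is linear in $S$.

\begin{lem}\label{sign}
$\displaystyle L(|y'|^2)=\frac12\int_{\R^{N-1}}|y'|^2\,|\partial_Nv(y',0)|^2dy'>0$.
\end{lem}

\begin{proof}
Let $S=|y'|^2$ and
\[
Z=S\,\partial_Nv\,\nabla v-S\Big(\frac12|\nabla v|^2-F(y,v)\Big)e_N .
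\]
This field is $C^1$ on $\overline{\rn}\setminus\{0\}$, and $|Z|\le C|y|^2E$. Since $\Delta v=-f(y,v)$ and $\partial_NS=0$,
\[
\dv Z=\partial_Nv\,\nabla'S\cdot\nabla'v+S\,(\partial_{y_N}F)(y,v),
\]
which is the negative of the integrand in \eqref{L}. On $\{y_N=0\}\setminus\{0\}$ we have $v=0$ and $\nabla'v=0$, so $Z\cdot e_N=\frac12S\,|\partial_Nv|^2$.

Take a radially nonincreasing $\chi\in C_0^\infty(\R^N)$ equal to $1$ near $0$, and put $\chi_k(y)=\chi(y/k)-\chi(ky)$ for $k\ge1$. The divergence theorem for $\chi_kZ$ gives
\[
-\int_{\rn}\chi_k\dv Z\,dy-\int_{\rn}Z\cdot\nabla\chi_k\,dy=\frac12\int_{\R^{N-1}}\chi_k\,S\,|\partial_Nv|^2dy' .
\]
For $y\ne0$ we have $0\le\chi_k\uparrow1$, $\nabla\chi_k\to0$ and $|\nabla\chi_k|\le C/|y|$. Both integrands on the left are therefore dominated by $C|y|E$, and the left side tends to $L(S)$. Monotone convergence applies on the right. The limit is positive by Hopf's lemma.
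\end{proof}

\begin{lem}\label{strict}
If $H(0)<0$, then $c_*(\Omega)<\Phi(v)$ for every entire solution $v$.
\end{lem}

\begin{proof}
{\bf Step 1.} \emph{We may assume that $L(Q)<0$.}
Let $Q_1,\dots,Q_{N-1}$ be the forms obtained from $Q$ in \eqref{graph} by permuting the coefficients $\alpha_i$ cyclically. Their sum is $(\sum_i\alpha_i)|y'|^2$. By Lemma~\ref{sign},
\[
\sum_{m=1}^{N-1}L(Q_m)=\frac{N-1}2\,H(0)\,L(|y'|^2)<0 .
\]
Hence $L(Q_m)<0$ for some $m$. Keeping $v$ fixed, apply the corresponding permutation of $x_1,\dots,x_{N-1}$ to $\Omega$ and $u_0$. This replaces $Q$ by $Q_m$ and does not change $c_*(\Omega)$.

\medskip
{\bf Step 2.} \emph{The test functions.}
We may suppose that $\varphi\in C_0^\infty(\R^{N-1})$. Choose $\delta>0$ so that
\[
z+\varphi(z')e_N\in\Omega\quad\text{and}\quad|\varphi(z')|\le\tfrac12|z|\qquad\text{for }z\in\rn,\ |z|\le\delta .
\]
Take $\eta\in C_0^\infty(B_\delta)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. For $\e>0$ put $w_\e(y)=\eta(\e y)v(y)$, and define a nonnegative $u_\e\in H^1_0(\Omega)\setminus\{0\}$ by
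\[
u_\e\big(\e y+\varphi(\e y')e_N\big)=\e^{-\frac{N-2}2}w_\e(y).
\]
The change of variables has Jacobian $\e^N$. Hence
\[
\|u_\e\|^2=\int_{\rn}|V_\e|^2dy,\qquad b_i(u_\e)=\int_{\rn}g_{i,\e}\,v^{q_i}dy,
\]
where
\[
V_\e=\nabla w_\e-\partial_Nw_\e\,\big((\nabla'\varphi)(\e y'),0\big),\qquad
g_{i,\e}=\frac{\eta(\e y)^{q_i}}{|y+\e^{-1}\varphi(\e y')e_N|^{s_i}} .
\]
For fixed $y\in\rn$ and small $\e$, the cut-off equals $1$ near $y$. So \eqref{graph} gives, as $\e\to0$,
\[
\frac{|V_\e|^2-|\nabla v|^2}{\e}\to-2\,\partial_Nv\,\nabla'Q\cdot\nabla'v,\qquad
\frac{g_{i,\e}-|y|^{-s_i}}{\e}\to-\frac{s_i\,Q(y')\,y_N}{|y|^{s_i+2}} .
\]

We claim that, on all of $\rn$,
\begin{equation}\label{dom}
\big||V_\e|^2-|\nabla v|^2\big|\le C\e|y|E,\qquad \big|g_{i,\e}-|y|^{-s_i}\big|\le C\e|y|^{1-s_i}.
\end{equation}
Indeed,
\[
|1-\eta(\e y)|+\e|y|\,|(\nabla\eta)(\e y)|+|(\nabla'\varphi)(\e y')|\le C\min\{1,\e|y|\}.
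\]
Thus $|V_\e-\nabla v|\le C\min\{1,\e|y|\}\,(|\nabla v|+v/|y|)$, which gives the first bound. The second is immediate when $\e|y|\ge\delta$, since then $g_{i,\e}=0$. When $\e|y|<\delta$, it follows from the mean value theorem, because $\e^{-1}|\varphi(\e y')|\le\min\{\frac12|y|,C\e|y|^2\}$ and $|1-\eta(\e y)^{q_i}|\le C\e|y|$.

By \eqref{dom} and Lemma~\ref{moment}, dominated convergence applies and yields
\begin{equation}\label{exp}
\begin{aligned}
\|u_\e\|^2&=\|v\|^2-2\e\int_{\rn}\partial_Nv\,\nabla'Q\cdot\nabla'v\,dy+o(\e),\\
b_i(u_\e)&=b_i(v)-\e s_i\int_{\rn}\frac{Q(y')\,y_Nv^{q_i}}{|y|^{s_i+2}}\,dy+o(\e).
\end{aligned}
\end{equation}

\medskip
{\bf Step 3.} \emph{Comparison of the levels.}
Let $t_\e=t(u_\e)$. By \eqref{exp}, $\frac d{dt}\Phi(tu_\e)\to\frac d{dt}\Phi(tv)$ for each $t>0$. By Lemma~\ref{ray}, this limit is positive for $t<1$ and negative for $t>1$, so $t_\e\to1$. Then \eqref{exp} and \eqref{L} give
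\begin{align*}
\Phi(t_\e u_\e)-\Phi(t_\e v)
&=\frac{t_\e^2}{2}\big(\|u_\e\|^2-\|v\|^2\big)-\sum_{i=1}^2\frac{\lambda_it_\e^{q_i}}{q_i}\big(b_i(u_\e)-b_i(v)\big)\\
&=\e L(Q)+o(\e).
\end{align*}
Since $\Phi(t_\e v)\le\Phi(v)$ and $L(Q)<0$, we conclude from \eqref{upper} that, for small $\e$,
\[
c_*(\Omega)\le\Phi(t_\e u_\e)\le\Phi(v)+\e L(Q)+o(\e)<\Phi(v).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Lemma~\ref{alt} gives a solution $v$, in $\Omega$ or in $\rn$, with $\Phi(v)\le c_*(\Omega)$. Lemma~\ref{strict} excludes $\rn$. So $v$ is a solution in $\Omega$, and Lemma~\ref{ray} gives
\[
\Phi(v)=c_*(\Omega)=\min_{\substack{u\in H^1_0(\Omega)\setminus\{0\}\\ u\ge0}}\ \max_{t\ge0}\Phi(tu).
\]
Thus $v$ is a least-energy solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Math. Notes 29, Princeton Univ. Press, 1982.

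\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, First order interpolation inequalities with weights, \emph{Compositio Math.} 53 (1984), 259--275.

\bibitem{CW} F. Catrina and Z.-Q. Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, \emph{Comm. Pure Appl. Math.} 54 (2001), 229--258.

\bibitem{CZZ} G. Cerami, X. Zhong and W. Zou, On some nonlinear elliptic PDEs with Sobolev-Hardy critical exponents and a Li-Lin open problem, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1793--1829.

\bibitem{CL} J.-L. Chern and C.-S. Lin, Minimizers of Caffarelli-Kohn-Nirenberg inequalities with the singularity on the boundary, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 401--432.

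\bibitem{FM} M. M. Fall and R. Musina, Hardy-Poincar\'e inequalities with boundary singularities, arXiv:1005.3400.

\bibitem{GK} N. Ghoussoub and X. S. Kang, Hardy-Sobolev critical elliptic equations with boundary singularities, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 767--793.

\bibitem{GR} N. Ghoussoub and F. Robert, The effect of curvature on the best constant in the Hardy-Sobolev inequalities, \emph{Geom. Funct. Anal.} 16 (2006), 1201--1245.

\bibitem{GR2} N. Ghoussoub and F. Robert, Concentration estimates for Emden-Fowler equations with boundary singularities and critical growth, \emph{Int. Math. Res. Pap.} (2006), Art. ID 21867.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HL} Q. He and Z. Lv, A sharp threshold in the Li-Lin open problem, arXiv:2611.30561.

\bibitem{HLW} C.-H. Hsia, C.-S. Lin and H. Wadade, Revisiting an idea of Br\'ezis and Nirenberg, \emph{J. Funct. Anal.} 259 (2010), 1816--1849.

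\bibitem{LL} Y. Y. Li and C.-S. Lin, A nonlinear elliptic PDE with two Sobolev-Hardy critical exponents, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 943--968; arXiv:1102.4134.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{ZZ} X. Zhong and W. Zou, A perturbed nonlinear elliptic PDE with two Hardy-Sobolev critical exponents, arXiv:1504.00730.

\end{thebibliography}

\end{document}
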